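# A short proof of exponential shadowing on Liao–Pesin blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Tian showed that a hyperbolic measure of a $C^1$ diffeomorphism, with quasi-limit-dominated Oseledec splitting, gives almost full measure to compact blocks carrying an exponential shadowing lemma and a stable manifold theorem. They deduced the existence of horseshoes. This note gives a short, self-contained proof of these results. Each point of an orbit segment is weighted by the larger of two explicit products of rates. In the weighted norm Perron's operator is a contraction, and this one estimate yields the shadowing orbit, its exponential closeness, its uniqueness, the invariant manifolds and transversality.

## 1. Introduction

Pesin theory, including Katok's closing lemma [K], requires a Hölder continuous derivative, and Pugh [Pu] showed that its stable manifold theorem fails for $C^1$ maps. Domination can replace the Hölder condition. Abdenur, Bonatti and Crovisier [ABC] proved this for stable manifolds. Sun and Tian [ST] introduced *Liao–Pesin blocks*, on which stable manifolds and exponential shadowing are both available. Their central result is [ST, Theorem 5.16], and its first application is the horseshoe theorem [ST, Theorem 3.1].

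The proof in [ST] has several stages. The shadowing orbit comes from the lemma of Liao [L] and Gan [Ga], which combines a combinatorial existence lemma for "well-adapted sequences" with a hyperbolic fixed point theorem. This gives no exponential rate. The rate is obtained afterwards, by extending the splitting to a neighbourhood, taking the plaque families of [HPS], proving that the plaques shrink, and intersecting them.

There are other routes to parts of the result. Dai [D] sharpened Liao's lemma to exponential closing of one quasi-hyperbolic segment. For ergodic measures, Crovisier [C] showed that the measure is carried by a homoclinic class, and Gelfert [Ge] built horseshoes from fake foliations. Cao, Mi and Zou [CMZ] recently obtained exponential shadowing for ergodic measures by means of resonance blocks. They assume a continuous invariant splitting near the support in place of domination. This leads to a question:

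> *Can shadowing, its exponential rate and the invariant manifolds all be read off from a single estimate?*

They can. Suppose that step $i$ of an orbit segment of $m$ steps has norm $e^{\alpha_i}$ on the stable bundle and minimal norm $e^{\beta_i}$ on the unstable bundle. Up to a small slack in the exponents, put

$$w_j=\max\big\{e^{\alpha_0+\dots+\alpha_{j-1}},\ e^{-(\beta_j+\dots+\beta_{m-1})}\big\}.$$

Domination puts $w_{j+1}/w_j$ between $e^{\alpha_j}$ and $e^{\beta_j}$. Hyperbolicity makes $w_j$ equal to $1$ at both ends and exponentially small in between. The first property gives a contraction in the norm $\sup|v_j|/w_j$. By the second, the bound on its fixed point already is the exponential shadowing estimate. As a result:

1. shadowing needs no combinatorial lemma, no extension of the splitting and no invariant manifolds;
2. the invariant manifolds come from the same contraction on a half-line, without plaque families or graph transforms;
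3. the horseshoe theorem follows from shadowing without the inclination lemma.

Several ideas here are borrowed. Rescaling along a quasi-hyperbolic segment is due to Liao and Gan, and the ratios $w_{j+1}/w_j$ play the part of their well-adapted sequence. The operator is Perron's, and its use for $C^1$ invariant manifolds follows Irwin [I]. Testing transversality by bounded tangent orbits follows Palmer [Pa]. The blocks, and essentially the cutting of segments into steps, are from [ST]. Step 2 of Section 5 is a variant of [ABC, Lemma 8.4]. I know no earlier source for the closed formula for $w$, or for its use to obtain all the conclusions at once.

## 2. Preliminaries

Let $M$ be a closed Riemannian manifold, $f\in\mathrm{Diff}^1(M)$, and $c=\max\log\|Df^{\pm1}\|$.

### 2.1. Splittings and hyperbolic measures

Let $T_\Delta M=E\oplus F$ be an invariant splitting, of constant dimensions, over an invariant set $\Delta$. With $m(A)=\|A^{-1}\|^{-1}$, write

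$$a_n(x)=\log\|Df^n|_{E(x)}\|,\qquad b_n(x)=\log m(Df^n|_{F(x)}).$$

Along orbits $a_n$ is subadditive and $b_n$ is superadditive, and $|a_n|,|b_n|\le cn$.

An invariant probability $\mu$ is *hyperbolic* if almost everywhere it has no zero Lyapunov exponent, has exponents of both signs, and has a fixed number of negative ones. Then $E$ and $F$ denote the stable and unstable Oseledec bundles. As in [ST], $\mathcal M_f^{qldh}(M)$ is the set of hyperbolic measures whose splitting is *quasi-limit-dominated*: for almost every $x$ there is $S=S(x)$ with

$$\limsup_{j\to+\infty}\,(a_S-b_S)(f^jx)<0. \tag{2.1}$$

### 2.2. Liao–Pesin blocks

**Definition 2.1.** Let $K,k\ge1$ be integers and $\zeta,\gamma>0$. A *block* is a compact set $\Lambda\subset\Delta$ on which the splitting is continuous, such that for all $x\in\Lambda$, $l\ge k$ and $0\le r<K$:

- **(a)** $a_r(x)+\sum_{j=0}^{l-1}a_K(f^{r+jK}x)\le-\zeta(lK+r)$;
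- **(b)** $b_r(f^{-lK-r}x)+\sum_{j=1}^{l}b_K(f^{-jK}x)\ge\zeta(lK+r)$;
- **(c)** $(a_{kK+r}-b_{kK+r})(x)\le-2\gamma(kK+r)$, and $(a_K-b_K)(f^jx)\le-2\gamma K$ for $j\ge kK$.

The block is *improved* if also

- **(d)** $(a_{kK}-b_{kK})(f^jx)\le-2\gamma kK$ for all $j\in\mathbb Z$.

**Remark 2.2.** For $\gamma=\zeta$ these conditions define the sets $\Lambda_k(K,\zeta)$ and $\Lambda_k^\#(K,\zeta)$ of [ST]. With $\dim E$ fixed, $\Lambda_k^\#(K,\zeta)$ is an improved block. Indeed, a dominated splitting of given dimensions is unique, is continuous and extends to the closure [BDV, Appendix B.1], and (a)–(d) are closed conditions.

The proof in [ST] also uses continuity of the splitting on $\Lambda_k(K,\zeta)$. I make it part of the definition because (a)–(c) alone need not determine $F$: consider an orbit running from a source to a saddle.

### 2.3. Pseudo-orbits

A *$\delta$-pseudo-orbit in $\Lambda$* is a sequence $\{x_i,n_i\}_{i\in\mathbb Z}$ with

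$$x_i,\ f^{n_i}x_i\in\Lambda,\qquad n_i\ge kK,\qquad d(f^{n_i}x_i,x_{i+1})\le\delta.$$

Put $T_0=0$ and $T_{i+1}=T_i+n_i$. A point $z$ *$\rho$-shadows* the pseudo-orbit if $d(f^{T_i+t}z,f^tx_i)\le\rho$ for all $i$ and $0\le t<n_i$. Let $\Lambda^*(\sigma)$ consist of $\Lambda$ and all points that $\sigma$-shadow some pseudo-orbit in $\Lambda$.

## 3. Results

### 3.1. Shadowing and stable manifolds

The first two theorems involve no measure.

**Theorem 3.1.** *Let $\Lambda$ be a block and $0<\theta<\zeta$. There are $L,\delta_0,\rho>0$, with $L\delta_0\le\rho$, such that every $\delta$-pseudo-orbit in $\Lambda$ with $\delta\le\delta_0$ is $\rho$-shadowed by exactly one point $z$. Moreover:*

1. *$d(f^{T_i+t}z,f^tx_i)\le L\delta\,e^{-\theta\min\{t,\,n_i-t\}}$ for all $i$ and $0\le t\le n_i$;*
2. *no nonzero vector of $T_zM$ has a bounded two-sided orbit under $Df$;*
3. *if $(x_{i+m},n_{i+m})=(x_i,n_i)$ for all $i$, then $f^{T_m}z=z$ and $z$ is hyperbolic.*

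**Theorem 3.2.** *Let $\Lambda$ be an improved block and $0<\theta<\zeta$. There are $\sigma,L>0$ such that through every $z\in\Lambda^*(\sigma)$ pass embedded $C^1$ discs $W^s_{loc}(z)$ and $W^u_{loc}(z)$, of dimensions $\dim E$ and $\dim F$ and of radius at least $1/L$, with these properties:*

1. *$d(f^ny,f^ny')\le Le^{-\theta n}d(y,y')$ for $y,y'\in W^s_{loc}(z)$ and $n\ge0$, and likewise for $f^{-n}$ on $W^u_{loc}(z)$;*
2. *if $z\in\Lambda$, the discs are tangent at $z$ to $E(z)$ and $F(z)$;*
3. *if $z,z'\in\Lambda^*(\sigma)$ and $d(z,z')\le\sigma$, then $W^s_{loc}(z)$ and $W^u_{loc}(z')$ meet transversally in a single point, within $L\,d(z,z')$ of $z$.*

### 3.2. Hyperbolic measures and horseshoes

**Theorem 3.3.** *Let $\mu\in\mathcal M_f^{qldh}(M)$ and $0<\tau<1$. There is an improved block $\Lambda_\tau$ with $\mu(\Lambda_\tau)>1-\tau$, so Theorems 3.1 and 3.2 hold on $\Lambda_\tau$. Suppose that almost everywhere the exponents lie outside some interval $(-\chi,\chi)$, as they do when $\mu$ is ergodic. Then any $\theta\in(0,\chi)$ can be used, for every $\tau$.*

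**Theorem 3.4.** *Let $\mu\in\mathcal M_f^{qldh}(M)$ be nonatomic. Every point of $\operatorname{supp}\mu$ is a limit of hyperbolic periodic points $p$ that have a transverse homoclinic point and satisfy $\mu(\overline{W^u(p)})>0$. In particular $f$ has a horseshoe and positive topological entropy.*

**Remark 3.5.** Theorem 3.3 gives [ST, Theorems 5.16 and 5.18]: for a prescribed accuracy $\eta\le\rho$, take $\delta=\min\{\delta_0,\eta/2L\}$. As usual, uniqueness concerns small $\eta$. Theorem 3.4 is [ST, Theorem 3.1]; its $C^{1+\alpha}$ form is due to Katok [K] and Ugarcovici [U]. Theorems 3.1 and 3.2 correspond to [ST, Theorem 4.10, Propositions 4.20 and 4.24]. Here the exponential estimate does not need (d), and segments of length $kK$ suffice in place of $2kK$. The further applications in [ST] are not reproved.

## 4. Weights, exponential shadowing and stable manifolds

Fix a block $\Lambda$ and $\theta\in(0,\zeta)$. Put

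$$N=(k+1)K,\qquad s=\min\{\gamma,\zeta-\theta\},$$

and choose $\varepsilon>0$ so that $\kappa:=e^{-s}+\varepsilon e^{cN}<1$. The letter $C$ denotes constants depending only on $f$, the block and $\theta$.

### 4.1. Chains and weights

Given a pseudo-orbit, write each $n_i$ as $lK+r$ with $0\le r<K$. Cut that segment into one step of length $kK+r$ followed by $l-k$ steps of length $K$. List all the steps in order as $(y_j,l_j)_{j\in\mathbb Z}$, where $y_j$ is the initial point, $l_j\le N$ is the length, and $y_0=x_0$. Call this a *chain*. Put $t_0=0$ and $t_{j+1}=t_j+l_j$, and call $j$ a *start* if $t_j$ is one of the $T_i$. Then $f^{l_j}y_j=y_{j+1}$ unless $j+1$ is a start.

If $\Lambda$ is improved, a point $x\in\Lambda$ also has a chain, namely $y_j=f^{jkK}x$ and $l_j=kK$. Its only start is $0$.

In both cases let $\alpha_j=a_{l_j}(y_j)$ and $\beta_j=b_{l_j}(y_j)$. By (c) or (d),

$$\alpha_j+\gamma l_j\le\beta_j-\gamma l_j. \tag{4.1}$$

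A positive sequence $w$, indexed by an interval of $\mathbb Z$, is *admissible* if

$$\alpha_j+s\le\log(w_{j+1}/w_j)\le\beta_j-s.$$

For $p\le q$ define

$$P(p,q)=\sum_{p\le j<q}(\alpha_j+sl_j),\qquad Q(p,q)=-\sum_{p\le j<q}(\beta_j-sl_j).$$

**Lemma 4.1.** *The sequences $w_j^+=e^{P(0,j)}$ $(j\ge0)$ and $w_j^-=e^{Q(j,0)}$ $(j\le0)$ are admissible, equal $1$ at $j=0$, and are at most $Ce^{-\theta|t_j|}$.*

*For the chain of a pseudo-orbit, and consecutive starts $p<q$, put*

$$w_j=\max\{e^{P(p,j)},\,e^{Q(j,q)}\}\qquad(p\le j\le q).$$

*This defines an admissible sequence on $\mathbb Z$, equal to $1$ at every start, with $w_j\le Ce^{-\theta\min\{t_j-t_p,\ t_q-t_j\}}$.*

**Proof.** From $j$ to $j+1$, the quantity $P(p,j)$ changes by $\alpha_j+sl_j$ and $Q(j,q)$ changes by $\beta_j-sl_j$. By (4.1) both numbers lie in $[\alpha_j+s,\beta_j-s]$. If two sequences have their increments in an interval, so does their maximum. This proves admissibility.

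Let $p\le j\le q$, with $p<q$ consecutive starts. Apply (a) at the first point of the segment and (b) at its last point, using sub- and superadditivity on the first step. Since $s\le\zeta-\theta$, this gives

$$P(p,j)\le-\theta(t_j-t_p),\qquad Q(p,q)\le-\theta(t_q-t_p),\qquad Q(j,q)\le(c+\zeta)kK-\theta(t_q-t_j).$$

The constant in the last inequality covers the case $t_q-t_j<kK$, where (b) does not apply and we use $|\beta_i|\le cl_i$ instead. Hence $w_p=w_q=1$, and $w$ obeys the stated bound.

Adding these inequalities over successive segments bounds $w^\pm$. For the chain of a point, the bounds on $w^\pm$ are (a) and (b) with $r=0$. ∎

### 4.2. The contraction

Give $T_{y_j}M$ the norm $|v|=\max\{\|v^E\|,\|v^F\|\}$. It is uniformly equivalent to the Riemannian norm. Indeed, for unit vectors $u\in E(y_j)$ and $v\in F(y_j)$, (4.1) gives

$$e^{cN}\|u-v\|\ge e^{\beta_j}-e^{\alpha_j}\ge e^{-cN}(1-e^{-2\gamma}).$$

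Let $G_j=\exp_{y_{j+1}}^{-1}\circ f^{l_j}\circ\exp_{y_j}$. If $f^{l_j}y_j=y_{j+1}$, let $I_j$ be the identity. Otherwise these two points lie in $\Lambda$ and are $\delta$-close. The splitting is uniformly continuous on $\Lambda$, so there is a linear map $I_j$ between their tangent spaces that sends $E$ to $E$ and $F$ to $F$ isometrically, and is uniformly close to parallel transport when $\delta$ is small. Write

$$I_j\circ D_{y_j}f^{l_j}=A_j\oplus B_j,\qquad G_j=(A_j\oplus B_j)+\varphi_j,$$

so that $\|A_j\|=e^{\alpha_j}$ and $\|B_j^{-1}\|=e^{-\beta_j}$.

The derivatives of $f,\dots,f^N$ are uniformly continuous. So there are $R,\delta_0>0$, independent of the chain, such that for $\delta\le\delta_0$

$$\|D\varphi_j(v)\|\le\varepsilon\quad\text{whenever }|v|\le R,$$

and the maps $D\varphi_j$ have a common modulus of continuity there. Also $|\varphi_j(0)|\le C\delta$, and $\varphi_j(0)=0$ unless $j+1$ is a start.

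For a sequence $v=(v_j)$ with $|v_j|\le R$, define $\Phi v$ by

$$(\Phi v)_{j+1}^E=A_jv_j^E+\varphi_j(v_j)^E,\qquad (\Phi v)_j^F=B_j^{-1}\big(v_{j+1}^F-\varphi_j(v_j)^F\big).$$

Then $\Phi v=v$ exactly when $v_{j+1}=G_j(v_j)$ for all $j$, that is, when $\exp_{y_j}v_j=f^{t_j}z$ for a single point $z$.

**Lemma 4.2.** *Let $w$ be admissible, let $|v_j|,|v_j'|\le R$, and put $\nu_j=|v_j-v_j'|/w_j$. Then*

$$\frac{\|(\Phi v-\Phi v')^E_{j+1}\|}{w_{j+1}}\le\kappa\,\nu_j,\qquad \frac{\|(\Phi v-\Phi v')^F_j\|}{w_j}\le\kappa\max\{\nu_j,\nu_{j+1}\}.$$

**Proof.** The first quotient is at most $(e^{\alpha_j}+\varepsilon)\nu_jw_j/w_{j+1}\le(e^{-s}+\varepsilon e^{cN})\nu_j$. The second is at most $e^{-\beta_j}(\nu_{j+1}w_{j+1}/w_j+\varepsilon\nu_j)\le e^{-s}\nu_{j+1}+\varepsilon e^{cN}\nu_j$. ∎

Thus $\Phi$ is a $\kappa$-contraction for the norm $\|v\|_w=\sup_j|v_j|/w_j$.

### 4.3. Proof of Theorem 3.1

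Let $w$ be the two-sided weight of Lemma 4.1.

*Existence.* We have $e^{-\beta_j}/w_j\le1/w_{j+1}$, and $w_{j+1}=1$ whenever $\varphi_j(0)\ne0$. Therefore

$$\|\Phi0\|_w\le\sup_j|\varphi_j(0)|/w_{j+1}\le C\delta.$$

As $w$ is bounded, for small $\delta_0$ the ball $\|v\|_w\le C\delta/(1-\kappa)$ lies in the domain of $\Phi$. It is mapped into itself, so it contains a fixed point $v$.

Put $z=\exp_{y_0}v_0$. Then $d(f^{t_j}z,y_j)\le C\delta w_j$, which by Lemma 4.1 is (1) at the times $t_j$. The other times follow because $f,\dots,f^N$ are $e^{cN}$-Lipschitz. This fixes $L$.

*Uniqueness.* Choose $\rho$ so that $d(y,y_j)\le\rho$ implies $|\exp_{y_j}^{-1}y|\le R$, and decrease $\delta_0$ so that $L\delta_0\le\rho$. Two $\rho$-shadowing points give fixed points $v,v'$ of $\Phi$. By Lemma 4.2,

$$\nu_j\le\kappa\max\{\nu_{j-1},\nu_j,\nu_{j+1}\}\quad\text{for all }j.$$

So between consecutive starts $p<q$, a positive maximum of $\nu$ can occur only at $p$ or $q$. There $w=1$, so $\nu\le2R$. Hence $\sup\nu$ is finite and $\sup\nu\le\kappa\sup\nu$. This forces $v=v'$.

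*Tangent orbits.* Read in the charts, a bounded orbit of $Df$ over $z$ is a bounded solution of

$$u_{j+1}=(A_j\oplus B_j)u_j+D\varphi_j(v_j)u_j.$$

Apply the uniqueness argument to $u$ and the zero solution, with the $\varepsilon$-Lipschitz linear maps $D\varphi_j(v_j)$ in place of $\varphi_j$. It gives $u=0$, which is (2).

*Periodicity.* In the periodic case $f^{T_m}z$ shadows the same pseudo-orbit, so it equals $z$. An eigenvalue of $D_zf^{T_m}$ of modulus one would contradict (2). ∎

### 4.4. Proof of Theorem 3.2

If $z\in\Lambda$, use the chain of $z$. Otherwise use the chain of a pseudo-orbit that $z$ $\sigma$-shadows; its jumps are at most $(1+e^c)\sigma$. For small $\sigma$, the orbit of $z$ gives a fixed point $\bar v$ of $\Phi$ with $|\bar v_j|\le C\sigma\le R/2$. Choose $R_1>0$, independent of the chain, with $R_1w_j^\pm\le R/2$ for all $j$.

*The discs.* On sequences indexed by $j\ge0$, the formulas for $\Phi$ leave only $(\Phi v)_0^E$ undefined. For $\xi\in E(y_0)$ with $\|\xi\|<R_1$, set it equal to $\bar v_0^E+\xi$ and call the resulting map $\Phi_\xi$. Then $\Phi_0\bar v=\bar v$. On the ball $\|v-\bar v\|_{w^+}\le R_1$, Lemma 4.2 gives

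$$\|\Phi_\xi v-\Phi_{\xi'}v'\|_{w^+}\le\max\{\|\xi-\xi'\|,\ \kappa\|v-v'\|_{w^+}\}.$$

So $\Phi_\xi$ preserves this ball and has a unique fixed point $v(\xi)$ in it, and

$$\|v(\xi)-v(\xi')\|_{w^+}\le\|\xi-\xi'\|. \tag{4.2}$$

Write $v(\xi)_0=\bar v_0+\xi+h(\xi)$ with $h(\xi)\in F(y_0)$. Then $h(0)=0$, and $h$ is $\kappa$-Lipschitz by (4.2) and the second inequality of Lemma 4.2.

The map $(\xi,v)\mapsto\Phi_\xi v$ is $C^1$ for the weighted norm. This is because the $D\varphi_j$ are equicontinuous and both $w_j^+$ and $w_j^+/w_{j+1}^+$ are bounded. Its derivative in $v$ has norm at most $\kappa<1$, so $v(\xi)$ and $h$ are $C^1$ by the implicit function theorem. Define

$$W^s_{loc}(z)=\exp_{y_0}\{\bar v_0+\xi+h(\xi):\|\xi\|<R_1\}.$$

Property (1) follows from (4.2) and $w_j^+\le Ce^{-\theta t_j}$, with intermediate times treated as before. If $z\in\Lambda$, then $\bar v=0$ and $D\varphi_j(0)=0$. The derivative of $v(\cdot)$ at $0$ is then $\xi\mapsto(Df^{t_j}\xi)_j$, so $Dh(0)=0$. This is (2).

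The same argument on $j\le0$, with weight $w^-$ and the $F$-component prescribed at $j=0$, gives $W^u_{loc}(z)$. It is a $\kappa$-Lipschitz graph over $F(y_0)$.

*Intersections.* Let $d(z,z')\le\sigma$. The base points $y_0,y_0'\in\Lambda$ of the two chains are then $3\sigma$-close. For small $\sigma$, the change between their charts is uniformly $C^1$-close to a linear isometry respecting the splitting. So in the chart at $y_0$ the discs $W^s_{loc}(z)$ and $W^u_{loc}(z')$ are graphs

$$v^F=g(v^E),\qquad v^E=g'(v^F).$$

Their Lipschitz constants are at most $(1+\kappa)/2<1$, their domains contain the balls of radius $R_1/2$ about $0$, and $\|g(0)\|,\|g'(0)\|\le C\sigma$. For small $\sigma$ the map $g'\circ g$ contracts that ball of $E(y_0)$ into itself, so the graphs meet. The bound on the slopes makes the intersection unique, transverse, and within $C\,d(z,z')$ of $z$. ∎

## 5. Existence of Liao–Pesin blocks

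**Proof of Theorem 3.3.** Let $\lambda^s(x)<0<\lambda^u(x)$ be the two exponents closest to zero.

*Step 1: domination.* Let $g$ be a bounded measurable function. Poincaré recurrence for the sets $\{g>q\}$, $q\in\mathbb Q$, shows that $g(x)\le\limsup_{j\to+\infty}g(f^jx)$ almost everywhere. Hence this holds along the whole orbit of almost every $x$.

Apply this to all the functions $a_S-b_S$. Then (2.1) becomes $\sup_{j\in\mathbb Z}(a_S-b_S)(f^jx)<0$. By subadditivity, almost every $x$ has $\gamma(x)>0$ and $n(x)$ such that

$$(a_n-b_n)(f^jx)\le-2\gamma(x)\,n\qquad(j\in\mathbb Z,\ n\ge n(x)). \tag{5.1}$$

So (c) and (d) hold at $x$ whenever $\gamma\le\gamma(x)$ and $K\ge n(x)$.

*Step 2: averages.* Let $\bar a_m$ be the Birkhoff average of $a_m/m$ under $f^m$. It is a conditional expectation, and $\lambda^s$ is invariant, so

$$\|\bar a_m-\lambda^s\|_{L^1}\le\|a_m/m-\lambda^s\|_{L^1}\to0$$

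by Oseledec's theorem and bounded convergence. Thus for almost every $x$ with $\lambda^s(x)<-\zeta$ there is $m$ with $\bar a_m(x)<-\zeta$.

Moving both ends of an interval $[p,p+K)$ up to the next multiples of $m$ gives

$$a_K(f^px)\le2cm+\sum_{i:\ p\le im<p+K}a_m(f^{im}x).$$

Sum this over $p=r+jK$ for $0\le j<l$. For every $r$ we get

$$\limsup_{l\to\infty}\frac1{lK}\sum_{j=0}^{l-1}a_K(f^{r+jK}x)\le\bar a_m(x)+\frac{2cm}K<-\zeta \tag{5.2}$$

once $K$ is large. Since $|a_r|\le cK$ for $0\le r<K$, condition (a) then holds at $x$ for all large $k$. The same argument for $f^{-1}$ and $F$ gives (b) when $\lambda^u(x)>\zeta$.

*Step 3: the block.* Choose $\zeta,\gamma>0$ so small that the set where $\lambda^s<-\zeta$, $\lambda^u>\zeta$ and $\gamma(x)\ge\gamma$ has measure greater than $1-\tau$. If the exponents avoid $(-\chi,\chi)$, any $\zeta<\chi$ will do.

Almost every point of this set satisfies (a)–(d) for all large $K$ and, given $K$, for all large $k$. By Fatou's lemma we can fix $K$, and then $k$, so that (a)–(d) hold on a set of measure greater than $1-\tau$. By Lusin's theorem that set has a compact subset $\Lambda_\tau$, still of measure greater than $1-\tau$, on which the splitting is continuous. ∎

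**Remark 5.1.** Step 3 does not use invariance of $\mu$. It therefore also gives the version for non-invariant measures [ST, Theorem 5.5]. There (5.1), the bound (5.2) and its analogue for $F$ hold by hypothesis, after replacing $K$ by a multiple.

## 6. Existence of horseshoes and density of hyperbolic periodic orbits

**Proof of Theorem 3.4.** Let $x\in\operatorname{supp}\mu$ and $\eta>0$. By Theorem 3.3 some block $\Lambda$ meets the ball $B(x,\eta)$ in a set of positive measure. Take $\theta,L,\delta_0,\rho$ as in Theorem 3.1, and $\delta\le\delta_0$ with $L\delta<\eta$. Choose $Y\subset\Lambda\cap B(x,\eta)$ of positive measure and of diameter less than $\delta$.

Call $(y,n)$ a *loop* if $y,f^ny\in Y$ and $n\ge kK$. Any two-sided sequence of loops is a $\delta$-pseudo-orbit. By Poincaré's theorem, almost every $y\in Y$ is recurrent and begins arbitrarily long loops.

Fix a loop $\ell$, of length $n_0$. The point $p$ shadowing $\cdots\ell\ell\ell\cdots$ is a hyperbolic fixed point of $f^{n_0}$, and $d(p,x)<2\eta$. Let $H$ be the set of transverse intersection points of $W^s(p)$ and $W^u(p)$, including $p$. Then $f^{n_0}H=H$.

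Let $y\in Y$ be recurrent and begin arbitrarily long loops. Given $m\ge1$, choose a loop $\ell'=(y,n)$ with $n\ge2m$. Let $q$ shadow

$$\cdots\ell\,\ell\ \underbrace{\ell'\cdots\ell'}_{n_0\text{ copies}}\ \ell\,\ell\cdots,$$

with the first $\ell'$ beginning at time $0$. Every $\ell$ begins at a multiple of $n_0$. So any limit point of $f^{in_0}q$ as $i\to\pm\infty$ $\rho$-shadows $\cdots\ell\ell\ell\cdots$, and equals $p$ by uniqueness. Thus $q\in W^s(p)\cap W^u(p)$.

A vector at $q$ tangent to both manifolds has a bounded orbit, so it vanishes by Theorem 3.1(2). The two dimensions are complementary, hence $q\in H$.

By Theorem 3.1(1), $d(f^mq,f^my)\le L\delta e^{-\theta m}$. Let $m\to\infty$ along times with $f^my\to y$. Since $f^mq\in\bigcup_{0\le i<n_0}f^iH$, we obtain $y\in\bigcup_{0\le i<n_0}f^i\overline H$. This holds for almost every $y\in Y$, so invariance of $\mu$ gives

$$\mu(\overline{W^u(p)})\ge\mu(\overline H)\ge\mu(Y)/n_0>0.$$

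As $\mu$ has no atoms, $H\ne\{p\}$, so $p$ has a transverse homoclinic point. Finally, the Birkhoff–Smale theorem [KH, Theorem 6.5.5] says that such a point yields a horseshoe for an iterate of $f$. Hence $f$ has a horseshoe and positive topological entropy. ∎

## References

- [ABC] F. Abdenur, C. Bonatti, S. Crovisier, *Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms*, Israel J. Math. 183 (2011).
- [BDV] C. Bonatti, L. Díaz, M. Viana, *Dynamics Beyond Uniform Hyperbolicity*, Springer, 2005.
- [C] S. Crovisier, *Partial hyperbolicity far from homoclinic bifurcations*, Adv. Math. 226 (2011).
- [CMZ] Y. Cao, Z. Mi, R. Zou, *Stable manifolds, horseshoes and Lyapunov exponents for $C^1$ diffeomorphisms without domination*, arXiv:2512.01269.
- [D] X. Dai, *A note on the shadowing lemma of Liao: a generalized and improved version*, Tohoku Math. J. 62 (2010), 509–526.
- [Ga] S. Gan, *A generalized shadowing lemma*, Discrete Contin. Dyn. Syst. 8 (2002).
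- [Ge] K. Gelfert, *Horseshoes for diffeomorphisms preserving hyperbolic measures*, Math. Z. 283 (2016); arXiv:1411.7424.
- [HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.
- [I] M. C. Irwin, *On the stable manifold theorem*, Bull. London Math. Soc. 2 (1970).
- [K] A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980).
- [KH] A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.
- [L] S. T. Liao, *An existence theorem for periodic orbits*, Acta Sci. Natur. Univ. Pekinensis 1 (1979).
- [Pa] K. Palmer, *Exponential dichotomies, the shadowing lemma and transversal homoclinic points*, Dynamics Reported 1 (1988).
- [Pu] C. Pugh, *The $C^{1+\alpha}$ hypothesis in Pesin theory*, Publ. Math. IHÉS 59 (1984).
- [ST] W. Sun, X. Tian, *Diffeomorphisms with Liao-Pesin set*, arXiv:1004.0486.
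- [U] I. Ugarcovici, *On hyperbolic measures and periodic orbits*, Discrete Contin. Dyn. Syst. 16 (2006).
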